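\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem*{org}{Organization}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Regular points via nearest point projection]{Regular points of extremal subsets via nearest point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Fujioka's theorem on the dimension, the almost Euclidean charts and the regular points of a primitive extremal subset in an Alexandrov space.
The proof uses a single operation: move along a shortest path and return to a nearest point of the subset.
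It needs no quasigeodesics, gradient flows, splitting theorem or stratification theorem.
It also shows that the chart given by a $(k,\delta)$-strainer has distortion at most $C(k)\delta$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An Alexandrov space is a metric space in which Toponogov's comparison theorem holds.
Burago, Gromov and Perelman \cite{BGP} showed that a finite-dimensional Alexandrov space is almost Euclidean near each regular point, and that the other points form a set of codimension at least one.
Certain sets of singular points, such as the boundary, have a geometry of their own.
These are the extremal subsets of Perelman and Petrunin \cite{PP}.

Fujioka \cite{F1} extended the theory of regular points to extremal subsets.
He calls a point of an $m$-dimensional primitive extremal subset $E$ \textit{regular} if the tangent cone of $E$ there, with the extrinsic metric, is isometric to $\mathbb R^m$.
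The purpose of this paper is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[1.1]{F1}}]\label{thm:main}
The following hold for every nonempty primitive extremal subset $E$ of a finite-dimensional Alexandrov space.
\begin{enumerate}
\item The Hausdorff dimension of $E$, its topological dimension, and the largest dimension of a Euclidean ball homeomorphic to an open subset of $E$ are the same number $m$.
\item For every $\varepsilon>0$, each regular point has a neighborhood in $E$ which is $\varepsilon$-almost isometric to an open subset of $\mathbb R^m$, in the extrinsic as well as the intrinsic metric.
\item The non-regular points of $E$ form a set of Hausdorff dimension at most $m-1$, and the regular points are dense in $E$.
\end{enumerate}
\end{thm}

We also recover the version for strained points, with a linear error term.

\begin{thm}[cf.\ {\cite[1.2]{F1}}]\label{thm:main'}
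In the above setting, the regular points are exactly the points of $E$ which are $(m,\delta)$-strained for all $\delta>0$.
For small $\delta>0$, assertion (3) is true for the $(m,\delta)$-strained points, and so is (2) with $\varepsilon=C\delta$.
Both $C$ and the bound on $\delta$ depend only on $m$.
\end{thm}

The error in \cite{F1} comes from a compactness argument and is allowed to depend on the dimension of the ambient space.
When $E$ is the whole space, compare the quantitative almost isometry theorem of Jiang and Li \cite{JL}.

Let us recall what the original proof requires.
The charts are obtained from the generalized Lieberman theorem \cite[5.3]{PP}, which says that shortest paths of $E$ are quasigeodesics.
This is combined with limits of spaces of directions, the splitting theorem, gradient curves and the gradient exponential map.
A variant based on Lytchak's open map theorem \cite{L} is described in \cite[3.4, 3.15]{F1}; it also uses limit arguments and the generalized Lieberman theorem.
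The bound in (3) is derived from \cite[10.6]{BGP}.
Denseness is deduced from the stratification theorem \cite[3.8]{PP}, and thus from Perelman's Morse theory.

We use none of these results.
Our tools are triangle comparison, the first variation formula, compactness of the space of directions, and the definition of an extremal subset.
There are two main steps.

The first is the injectivity of the strainer map on $E$ (Proposition \ref{prop:inj}).
It is easy to see that this map separates the base point from the nearby points of $E$.
A maximum principle for pairs of points transfers this property to all nearby pairs.
The almost isometry then follows for the extrinsic metric, and the intrinsic case is obtained by lifting Euclidean segments.

The second is that the support of any Hausdorff measure on $E$ is again extremal (Proposition \ref{prop:supp}).
We prove this by iterating one inequality of hyperbolic trigonometry.
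For primitive $E$, it gives denseness at once.

Several ingredients are borrowed.
The strainer estimates, the successive approximation in Proposition \ref{prop:open}, and the addition of a pair to a strainer in Lemma \ref{lem:add} follow the methods of \cite{BGP}.
The fact that the nearest point projection almost preserves a strainer map appears in the proof of \cite[4.4]{F1}, where it serves a different purpose.
The angle condition at nearest points is also the starting point of Su, Sun and Wang \cite{SSW}.
Our maximum principle is modeled on the doubling of variables for viscosity solutions \cite{CIL}.
Finally, proving homogeneity by showing that a suitable subset is extremal is the scheme of \cite[3.8]{PP} and \cite[\S3]{F2}, where extremality is checked by Morse theory.

\begin{org}
In \S\ref{sec:pre}, we list the standard facts that we use and derive two estimates for strainers.
In \S\ref{sec:bas}, we compute the dimension of an extremal subset, construct the charts and characterize regular points.
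In \S\ref{sec:hom}, we study the support of the Hausdorff measure and complete the proofs of Theorems \ref{thm:main} and \ref{thm:main'}.
\end{org}

\section{Preliminaries}\label{sec:pre}

\subsection{Alexandrov spaces}\label{sec:alex}

Our references are \cite{BGP} and \cite[Chaps.\ 4, 10]{BBI}.

Throughout, $M$ is a finite-dimensional Alexandrov space.
After rescaling, we may assume that its curvature is $\ge-1$.
We write $\tilde\angle axb$ for the comparison angle in the hyperbolic plane, and $\angle axb$ for the angle between chosen shortest paths $xa$ and $xb$.
Shortest paths have unit speed.
We use the following facts.
\begin{itemize}
\item Closed balls in $M$ are compact, and shortest paths do not branch.
\item If $z\neq x$ lies on the shortest path $xa$, then $\tilde\angle axb\le\tilde\angle zxb\le\angle axb$.
In particular, $|bz|$ is at least the corresponding distance in the comparison triangle of $axb$.
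\item The space of directions $\Sigma_x$ is a compact metric space, and the three mutual angles of any three directions add up to at most $2\pi$.
\item (First variation) If $\gamma$ is a shortest path starting at $x\neq a$, then the right derivative of $\dist_a\circ\gamma$ at $0$ is $-\cos\alpha$, where $\alpha$ is the least angle between $\gamma$ and a shortest path $xa$.
\end{itemize}

A distance function $\rho$ on the hyperbolic plane satisfies $0\le\operatorname{Hess}\rho\le1+1/\rho$ and $0\le\operatorname{Hess}\rho^2\le2(1+\rho)$.
Taylor's formula along a side of a comparison triangle therefore gives
\begin{equation}\label{eq:cos1}
0\le|cy|-|cx|+|xy|\cos\tilde\angle cxy\le|xy|^2/\ell
\end{equation}
if $0<\ell\le1$ and $|cx|\ge\ell+|xy|$, and
\begin{equation}\label{eq:cos2}
0\le|zy|^2-|xy|^2+2|xz||xy|\cos\tilde\angle zxy\le2|xz|^2
\end{equation}
if the mutual distances of $x$, $y$, $z$ are at most $1$.

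We denote the $s$-dimensional Hausdorff outer measure by $\vol_s$ and the Hausdorff dimension by $\dim_{\mathrm H}$, with $\dim_{\mathrm H}\emptyset=-1$.
For separable metric spaces, the topological dimension is monotone under inclusion, equals $k$ for a ball in $\mathbb R^k$, and is at most the Hausdorff dimension \cite[Chaps.\ III, IV, VII]{HW}.
An \textit{$\varepsilon$-almost isometry} is a surjective map which multiplies each nonzero distance by a factor in $(1-\varepsilon,1+\varepsilon)$.

\subsubsection{Strainers}\label{sec:str}

\begin{dfn}
Pairs $\{(a_i,b_i)\}_{i=1}^k$ of points of $M\setminus\{p\}$ form a \textit{$(k,\delta)$-strainer} at $p$ if $\tilde\angle a_ipb_i>\pi-\delta$ for all $i$, and $\tilde\angle cpc'>\pi/2-\delta$ whenever $c$ and $c'$ belong to different pairs.
In this case $p$ is \textit{$(k,\delta)$-strained}.
The set of such points is denoted by $M(k,\delta)$, and $M(k):=\bigcap_{\delta>0}M(k,\delta)$.
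In particular, $M(0)=M$.
\end{dfn}

These conditions are open in $p$, $a_i$ and $b_i$.
A point is $(k,\delta)$-strained if and only if $2k$ shortest paths issuing from it make angles satisfying the same inequalities.
We only use the inequalities for angles, so any lower curvature bound of $M$ may be used in the definition.

From now on, $C$ and the constants implicit in $O(\cdot)$ depend only on $k$.
The number $\delta\le1/3$ is assumed small in terms of $k$ only.
Given a $(k,\delta)$-strainer at $p$, we fix the following data:
\begin{itemize}
\item a number $0<\ell\le1$ such that $|pa_i|,|pb_i|\ge2\ell$ for all $i$;
\item an open ball $B$ about $p$ of radius $\le\delta\ell$, at each point of which the given pairs form a $(k,\delta)$-strainer;
\item the $\sqrt k$-Lipschitz map $f=(f_1,\dots,f_k)$, where $f_i:=|a_i\cdot|-|a_ip|$.
\end{itemize}
Thus $f(p)=0$.
The letter $c$ will always stand for one of the points $a_i$, $b_i$.
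Both \eqref{eq:cos1} and \eqref{eq:cos2} apply to $x,y,z\in B$.

\begin{lem}[cf.\ {\cite[5.6]{BGP}}]\label{lem:str}
For distinct $x,y\in B$ and any choice of shortest paths,
\begin{align}
|b_iy|-|b_ix|&=-(|a_iy|-|a_ix|)+O(\delta|xy|),\label{eq:opp}\\
|cy|-|cx|&=-|xy|\cos\angle cxy+O(\delta|xy|).\label{eq:lin}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:cos1} and comparison,
\begin{equation}\label{eq:up}
|cy|-|cx|\le-|xy|\cos\angle cxy+2\delta|xy|.
\end{equation}
Since $\angle a_ixy+\angle b_ixy\le2\pi-\angle a_ixb_i<\pi+\delta$, we have
\[\cos\angle a_ixy+\cos\angle b_ixy\ge-\delta.\]
Adding \eqref{eq:up} for $a_i$ and $b_i$, we see that $\dist_{a_i}+\dist_{b_i}$ increases by at most $5\delta|xy|$ from $x$ to $y$.
Exchanging $x$ and $y$ gives \eqref{eq:opp}.
Now \eqref{eq:opp} and \eqref{eq:up} yield
\[|a_iy|-|a_ix|\ge|xy|(\cos\angle b_ixy-7\delta)\ge-|xy|(\cos\angle a_ixy+8\delta).\]
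The same holds with $a_i$ and $b_i$ exchanged, which proves \eqref{eq:lin}.
\end{proof}

\subsection{Extremal subsets}\label{sec:ext}

We follow the conventions of \cite{PP} and \cite[\S2.2]{F1}.

\begin{dfn}
A closed set $E\subset M$ is \textit{extremal} if $d_p\dist_q\le0$ whenever $q\notin E$ and $\dist_q|_E$ has a local minimum at $p$.
It is \textit{primitive} if, moreover, every extremal set $F\subsetneq E$ has empty interior in $E$.
\end{dfn}

Let $E$ be a nonempty extremal subset.
For $z\in M$, we write $\bar z$ for any point of $E$ nearest to $z$.
By the first variation formula and comparison,
\begin{equation}\label{eq:foot}
\tilde\angle z\bar zb\le\pi/2\qquad(z\notin E,\ b\in M\setminus\{\bar z\}).
\end{equation}
By the hyperbolic law of cosines, it follows that
\begin{equation}\label{eq:foot'}
\cosh|bz|\le\cosh|b\bar z|\cosh|z\bar z|\qquad(z,b\in M).
\end{equation}
The extremality of $E$ enters our proofs only through these inequalities.

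The \textit{extrinsic metric} of $E$ is the restriction of the metric of $M$.
The \textit{intrinsic metric} $|xy|_E$ is the associated length metric.
Measures and dimensions refer to the former.
(The latter gives the same dimensions, as the two metrics are locally bi-Lipschitz equivalent \cite[3.2]{PP}.)

The \textit{tangent cone} $T_pE$ is the pointed Gromov--Hausdorff limit of $(\lambda E,p)$ as $\lambda\to\infty$, taken in the extrinsic metric.
It is also the cone over the set of directions tangent to $E$ at $p$ (see \cite[\S3]{PP}).
Thus, with $m=\dim_{\mathrm H}E$, a point $p\in E$ is \textit{regular} precisely when $(\lambda E,p)$ converges to $(\mathbb R^m,0)$.
We use the notion only in this form.

\section{Basic properties}\label{sec:bas}

In this section, $E$ is any nonempty extremal subset of $M$, not necessarily primitive.
Whenever a strainer is given, we use the notation of \S\ref{sec:str}.

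We begin with a $(k,\delta)$-strainer at $p\in E$, where $k\ge1$.
The failure of $f$ to be an isometry is measured by
\[D(x,y):=|xy|^2-|f(x)-f(y)|^2.\]
Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, and put $\xi_{a_i}:=-e_i$ and $\xi_{b_i}:=e_i$.

Suppose that $x\in E$, $t>0$ and $\bar B(x,2t)\subset B$.
Take a shortest path $\gamma$ from $x$ to $c$, and let $x_t$ be a point of $E$ nearest to $\gamma(t)$.
We say that $x_t$ is obtained from $x$ by a \textit{$t$-step toward $c$}.
Note that $|\gamma(t)x_t|\le t$, and hence $|xx_t|\le2t$.

\begin{lem}\label{lem:step}
For every $y\in B$, a $t$-step toward $c$ satisfies
\begin{enumerate}
\item $f(x_t)=f(x)+t\xi_c+O(\delta t)$;
\item $D(x_t,y)=D(x,y)+O\bigl(\delta t(t+|xy|)\bigr)$;
\item $|x_ty|^2\ge|xy|^2-2t\bigl(|cx|-|cy|+|xy|^2/\ell\bigr)-2t^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c\in\{a_i,b_i\}$ and write $z=\gamma(s)$ for $0\le s\le t$.
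The functions of $s$ considered below are Lipschitz, and we differentiate them almost everywhere.
For $j\neq i$, the derivatives of $|a_jz|$ and $|b_jz|$ are at most $\delta$ by the first variation formula.
The derivative of $|cz|$ is $-1$.
Hence \eqref{eq:opp} gives
\begin{equation}\label{eq:vel}
(f\circ\gamma)'=\xi_c+O(\delta).
\end{equation}

Next, we show that $\gamma$ stays close to $E$.
Suppose $z\notin E$, and note that $\bar z\in B$.
By \eqref{eq:foot} and \eqref{eq:cos1}, both $|a_iz|-|a_i\bar z|$ and $|b_iz|-|b_i\bar z|$ are at most $2\delta|z\bar z|$.
By \eqref{eq:opp}, both are $O(\delta|z\bar z|)$.
Thus $\cos\angle cz\bar z=O(\delta)$ by \eqref{eq:lin}.
Since $\dist_E\le\dist_{\bar z}$ with equality at $z$, the first variation formula gives $(\dist_E\circ\gamma)'\le C\delta$ wherever $\gamma$ is outside $E$.
Therefore
\begin{equation}\label{eq:near}
|\gamma(t)x_t|\le C\delta t.
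\end{equation}
Now (1) follows from \eqref{eq:vel} and \eqref{eq:near}.

For (2), the first variation formula, \eqref{eq:vel} and Lemma \ref{lem:str} give
\begin{align*}
\tfrac12\tfrac{d}{ds}|zy|^2&=|cy|-|cz|+O(\delta|zy|),\\
\tfrac12\tfrac{d}{ds}|f(z)-f(y)|^2&=\langle f(z)-f(y),\xi_c\rangle+O(\delta|zy|)=|cy|-|cz|+O(\delta|zy|).
\end{align*}
Subtracting and integrating, we obtain (2) with $\gamma(t)$ in place of $x_t$.
By \eqref{eq:near}, passing to $x_t$ adds an error of the same order.

For (3), we may assume $x\neq y$.
Put $z=\gamma(t)$.
Since $\tilde\angle zxy\ge\tilde\angle cxy$, the inequalities \eqref{eq:cos2} and \eqref{eq:cos1} give
\[|zy|^2\ge|xy|^2-2t|xy|\cos\tilde\angle cxy\ge|xy|^2-2t\bigl(|cx|-|cy|+|xy|^2/\ell\bigr).\]
On the other hand, $|zy|^2\le|x_ty|^2+2t^2$ by \eqref{eq:foot} and \eqref{eq:cos2}.
\end{proof}

Repeating such steps, we can reach any nearby value of $f$ with little change in $D$.

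\begin{prop}\label{prop:open}
Let $x\in E$, $v\in\mathbb R^k$ and $s:=|v-f(x)|$, and suppose $\bar B(x,8ks)\subset B$.
Then there is $x'\in E$ such that $f(x')=v$, $|xx'|\le8ks$ and
\[D(x',y)=D(x,y)+O\bigl(\delta s(s+|xy|)\bigr)\qquad(y\in B).\]
In particular, $f$ is an open map on $E\cap B$.
\end{prop}

\begin{proof}
Put $x^0:=x$.
Given $x^j$, put $s_j:=|v-f(x^j)|$ and stop if $s_j=0$.
Otherwise choose $c$ maximizing $t_j:=\langle v-f(x^j),\xi_c\rangle$, so that $s_j/\sqrt k\le t_j\le s_j$.
Let $x^{j+1}$ be obtained from $x^j$ by a $t_j$-step toward $c$.
By Lemma \ref{lem:step}(1),
\[s_{j+1}\le\sqrt{s_j^2-t_j^2}+C\delta t_j\le\Bigl(1-\frac1{4k}\Bigr)s_j.\]
Hence the partial sums of $\sum2t_j$ are at most $8ks$.
So every step is defined, and the sequence ends at or converges to a point $x'\in E\cap\bar B(x,8ks)$ with $f(x')=v$.
Summing Lemma \ref{lem:step}(2) over the steps gives the estimate for $D$.
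\end{proof}

Since $f$ is Lipschitz, we obtain the following (the case $k=0$ is trivial).

\begin{cor}\label{cor:pos}
For each $k\ge0$ there is $\theta_k>0$, depending only on $k$, such that every open subset of $E$ meeting $M(k,\theta_k)$ has positive $\vol_k$.
\end{cor}

The opposite bound on the dimension comes from the next lemma, which does not involve $E$.

\begin{lem}\label{lem:add}
For $k\ge0$ and $\theta>0$, there is $\eta=\eta(k,\theta)\in(0,1)$ with the following property.
Given a $(k,\delta)$-strainer at $p\in M$ with $\delta\le\eta$, we have
\[|f(x)-f(p)|\ge\eta|px|\]
for all $x\in M\setminus M(k+1,\theta)$ sufficiently close to $p$.
\end{lem}

\begin{proof}
By the compactness of $\Sigma_p$, there are finitely many shortest paths $pq$ whose directions are $\eta$-dense in $\Sigma_p$.
For each $x\neq p$, one of them satisfies $\tilde\angle xpq\le\eta$.
Since $\tilde\angle xpq+\tilde\angle pxq\to\pi$ as $x\to p$, we have $\angle pxq>\pi-2\eta$ if $x$ is close enough to $p$.

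Suppose that such an $x\in B$ satisfies $|f(x)-f(p)|<\eta|px|$.
Lemma \ref{lem:str} gives $\angle cxp=\pi/2+O(\eta)$ for every $c$.
Hence $\angle cxq\ge\angle pxq-\angle cxp\ge\pi/2-C\eta$.
The shortest paths from $x$ to $a_i$, $b_i$, $p$ and $q$ then show that $x\in M(k+1,\theta)$, provided that $\eta$ is small in terms of $k$ and $\theta$.
\end{proof}

\begin{cor}[cf.\ {\cite[10.6]{BGP}}]\label{cor:sing}
$\dim_{\mathrm H}(M\setminus M(k))\le k-1$ for all $k\ge0$.
\end{cor}

\begin{proof}
The case $k=0$ is trivial.
By induction and countable unions, it suffices to show that $S:=M(k)\setminus M(k+1,\theta)$ has dimension at most $k$ for each $\theta>0$.
Put $\eta:=\eta(k,\theta)$.
Every $p\in S$ has a $(k,\eta)$-strainer whose points lie in a fixed countable dense subset of $M$.
By Lemma \ref{lem:add}, there is a positive integer $j$ such that $|f(x)-f(p)|\ge\eta|px|$ for all $x\in S\cap B(p,1/j)$.
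Divide $S$ into countably many pieces, on each of which the strainer and $j$ are constant and the diameter is less than $1/j$.
On each piece, $(|a_1\cdot|,\dots,|a_k\cdot|)$ is a bi-Lipschitz embedding into $\mathbb R^k$.
\end{proof}

Corollary \ref{cor:pos} shows that $k\le\dim_{\mathrm H}E$ whenever $E$ meets $M(k)$.
Together with Corollary \ref{cor:sing}, this gives

\begin{cor}\label{cor:dim}
$\dim_{\mathrm H}E$ is the largest integer $k$ such that $E\cap M(k)\neq\emptyset$.
\end{cor}

We now come to the key step.
If two points both step toward the same $c$, the terms $|cx|-|cy|$ in Lemma \ref{lem:step}(3) cancel.
A pair of points with nearly the same image can therefore be carried toward $p$ without collapsing.
The following maximum principle makes this precise.

\begin{prop}\label{prop:inj}
Let a $(k,\delta)$-strainer at $p\in E$ be given, where $k\ge1$.
Suppose that for some $0<\eta\le1$ we have $|f(x)|\ge\eta|px|$ for all $x\in E$ close to $p$.
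Then $f$ is injective on a neighborhood of $p$ in $E$.
\end{prop}

\begin{proof}
Choose $r>0$, less than the radius of $B$, such that the assumption holds on $K:=E\cap\bar B(p,r)$.
Put $\rho:=\eta r/3\le\delta\ell$ and $L:=4/\eta^2\ge4$.
Define
\[w(x):=1-\frac1\rho\sum_{i=1}^k|f_i(x)|,\qquad H(x,y):=w(x)|xy|^2-L|f(x)-f(y)|^2.\]
Since $w>0$ near $p$, it suffices to prove $H\le0$ on $K\times K$.
Suppose instead that $H$ attains a positive maximum at $(x,y)$.
Write $d:=|xy|$ and $u:=f(x)-f(y)$.
Then $d>0$, $0<w(x)\le1$ and $|u|<\eta d/2$.

We first locate the pair.
We have $\eta|px|\le|f(x)|<\rho$ and
\[\eta|py|\le|f(y)|\le|f(x)|+\frac\eta2(|px|+|py|),\]
so that $\eta|py|\le3|f(x)|<\eta r$.
Hence $x,y\in B(p,r)$, and short steps from these points stay in $K$.
Moreover $f(x)\neq0$, since otherwise $x=y=p$.
We now test maximality in two ways, letting $t\to0$ with all other data fixed.

First, we move one point.
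Choose $j$ with $|u_j|\ge|u|/\sqrt k$.
Of the points $x$ and $y$, take one whose distance from $a_j$ is largest, and let it make a $t$-step toward $a_j$.
By Lemma \ref{lem:step}(1), $w(x)$ decreases by at most $2t/\rho$, and $|u|^2$ decreases by at least
\[2t|u_j|-C\delta t|u|+o(t)\ge t|u_j|+o(t).\]
By Lemma \ref{lem:step}(3), $d^2$ decreases by at most $2t(|u_j|+d^2/\ell)+o(t)$.
As $H$ cannot increase, we get $L|u_j|\le2|u_j|+2d^2/\ell+2d^2/\rho$.
Since $L\ge4$ and $\rho\le\ell$, it follows that
\begin{equation}\label{eq:u}
L|u|\le8\sqrt k\,d^2/\rho.
\end{equation}

Second, we move both points.
Since $f(x)\neq0$, there is $c$ with $\langle f(x),\xi_c\rangle<0$.
Let $x_t$ and $y_t$ be obtained by $t$-steps toward this $c$.
Lemma \ref{lem:step}(1) gives, for small $t$,
\[w(x_t)\ge w(x)+\frac t{2\rho},\qquad|f(x_t)-f(y_t)|^2\le|u|^2+C\delta t|u|+o(t).\]
Applying Lemma \ref{lem:step}(3) to the pair $(x,y)$ and then to the pair $(y,x_t)$, we get
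\[|x_ty_t|^2\ge d^2-4td^2/\ell+o(t).\]
As $H$ cannot increase, \eqref{eq:u} and $\rho\le\delta\ell$ yield
\[\frac{d^2}{2\rho}\le\frac{4d^2}\ell+C\delta L|u|\le\bigl(4+8\sqrt k\,C\bigr)\delta\,\frac{d^2}\rho.\]
This is impossible for small $\delta$.
\end{proof}

We can now construct the charts.

\begin{thm}\label{thm:chart}
Let a $(k,\delta)$-strainer at $p\in E$ be given, where $k\ge0$.
Suppose that some neighborhood of $p$ in $E$ has Hausdorff dimension at most $k$.
Then $f$ is a $C\delta$-almost isometry from an open neighborhood of $p$ in $E$ onto an open ball in $\mathbb R^k$, for both the extrinsic and the intrinsic metric.
\end{thm}

\begin{proof}
By Corollary \ref{cor:pos}, no point of $E$ near $p$ lies in $M(k+1,\theta_{k+1})$.
The number $\eta:=\eta(k,\theta_{k+1})$ depends only on $k$, so we may assume $\delta\le\eta$.
Lemma \ref{lem:add} then gives $|f(x)|\ge\eta|px|$ for $x\in E$ near $p$.
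If $k=0$, this says that $p$ is isolated in $E$, and we are done.
If $k\ge1$, then $f$ is injective on a neighborhood $V$ of $p$ in $E$ by Proposition \ref{prop:inj}.

Let $x,y\in E$ be sufficiently close to $p$, and apply Proposition \ref{prop:open} with $v=f(y)$.
Here $s\le\sqrt k|xy|$, so the resulting point $x'$ lies in $V$.
Hence $x'=y$.
Since $D(y,y)=0$, we obtain $D(x,y)=O(\delta|xy|^2)$, that is,
\begin{equation}\label{eq:iso}
|f(x)-f(y)|=(1+O(\delta))|xy|.
\end{equation}

As $f$ is open on $E\cap B$, there is an open neighborhood $U$ of $p$ in $E$ on which \eqref{eq:iso} holds and whose image is an open ball.
For $x,y\in U$, the map $(f|_U)^{-1}$ takes the segment from $f(x)$ to $f(y)$ to a curve in $E$ joining $x$ and $y$.
Estimating its length by \eqref{eq:iso}, we get
\[|xy|\le|xy|_E\le(1+C\delta)|f(x)-f(y)|.\]
Thus \eqref{eq:iso} also holds for the intrinsic metric.
\end{proof}

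\begin{rem}
The hypothesis of \cite[3.12]{F1} is that no point of $E$ near $p$ is $(k+1,\delta)$-strained.
It implies ours by Corollary \ref{cor:sing}, so Theorem \ref{thm:chart} contains that result too.
\end{rem}

\begin{cor}\label{cor:reg}
Let $m=\dim_{\mathrm H}E$.
The set of regular points of $E$ is $E\cap M(m)$.
\end{cor}

\begin{proof}
If $p\in E\cap M(m)$, then Theorem \ref{thm:chart} provides charts at $p$ of arbitrarily small distortion.
Hence $(\lambda E,p)$ converges to $(\mathbb R^m,0)$.
Conversely, assume this convergence and fix $\delta>0$.
Points of $\lambda E$ converging to $\pm e_1,\dots,\pm e_m$ form an $(m,\delta)$-strainer at $p$ once $\lambda$ is large.
\end{proof}

\section{Dimensional homogeneity}\label{sec:hom}

It remains to exclude open pieces of lower dimension in a primitive extremal subset.
In this section we abbreviate
\[[x,y]:=\cosh|xy|.\]
As before, $E$ is a nonempty extremal subset of $M$.
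With a suitable choice of its length, a step toward an arbitrary point obeys a global inequality.

\begin{lem}\label{lem:psi}
For any $q\in M$ and $t>0$, there is a map $\psi:E\to E$, not necessarily continuous, such that for all $x\in E$ and $b\in M$,
\begin{equation}\label{eq:psi}
|q\psi(x)|\le|qx|,\qquad[b,\psi(x)]\ge\frac{[b,x]+t[b,q]}{1+t[q,x]}.
\end{equation}
\end{lem}

\begin{proof}
If $x=q$, put $\psi(x):=x$.
Otherwise, choose $z$ on a shortest path $xq$ so that $\alpha:=|xz|$ and $\beta:=|zq|$ satisfy $\sinh\alpha=t\sinh\beta$, and put $\psi(x):=\bar z$.
Since $|z\bar z|\le\alpha$, the first inequality holds.
By comparison with the hyperbolic plane,
\[\sinh(\alpha+\beta)\,[b,z]\ge\sinh\beta\,[b,x]+\sinh\alpha\,[b,q].\]
Dividing by $\sinh\beta$, we get
\[(\cosh\alpha+t\cosh\beta)\,[b,z]\ge[b,x]+t[b,q].\]
By \eqref{eq:foot'}, we have $[b,z]\le[b,\bar z]\cosh\alpha$.
Finally,
\[(\cosh\alpha+t\cosh\beta)\cosh\alpha=1+t\sinh\alpha\sinh\beta+t\cosh\alpha\cosh\beta=1+t[q,x].\qedhere\]
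\end{proof}

Iterating $\psi$ produces, in the limit, a map which shrinks distances by at most a fixed factor.
It plays the role of a gradient flow run backward inside $E$ (compare \cite[\S2.2]{Pet}), and it takes sets of positive measure to sets of positive measure.

\begin{prop}\label{prop:supp}
Let $s\ge0$, and let $F$ be the set of points of $E$ all of whose neighborhoods in $E$ have positive $\vol_s$.
Then $F$ is an extremal subset of $M$.
\end{prop}

\begin{proof}
The set $F$ is closed, and $\vol_s(E\setminus F)=0$ because $E$ has a countable base.
Let $q_0\notin F$ and suppose that $\dist_{q_0}|_F$ has a local minimum at $p$.
Take an interior point $q$ of a shortest path $q_0p$, close to $p$.
Then $p$ is the only point of $F$ in $\bar B(q,|qp|)$.
Indeed, any such point $p'$ is close to $p$, so that
\[|q_0p|\le|q_0p'|\le|q_0q|+|qp'|\le|q_0p|,\]
and $p'=p$ because shortest paths do not branch.

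It suffices to prove
\begin{equation}\label{eq:goal}
[b,q]\le[b,p]\,[q,p]\qquad(b\in M).
\end{equation}
For then $|q_0b|\le|q_0q|+|qb|\le|q_0p|+o(|pb|)$ as $b\to p$, which means $d_p\dist_{q_0}\le0$.

Suppose that \eqref{eq:goal} fails for some $b$.
Choose $\lambda$ with $[b,p]<\lambda<[b,q]/[q,p]$, and put
\[R:=[b,q]/\lambda,\qquad K:=\{x\in E\mid[q,x]\le R\},\qquad h:=\max\{\lambda-[b,\cdot\,],0\}.\]
Then $K$ is a compact neighborhood of $p$ in $E$, and $h(p)>0$.

The map $\psi$ of Lemma \ref{lem:psi} takes $K$ into itself.
For $x\in K$ we have $[b,q]\ge\lambda[q,x]$, so \eqref{eq:psi} gives $\lambda-[b,\psi(x)]\le(\lambda-[b,x])/(1+t[q,x])$.
Hence
\begin{equation}\label{eq:h}
h(\psi(x))\le h(x)/(1+t).
\end{equation}
For $x,y\in K$, put $P:=(1+t[q,x])(1+t[q,y])$.
We apply \eqref{eq:psi} at $x$ with $\psi(y)$ in place of $b$, and then at $y$ with $x$ and $q$ in place of $b$.
This gives
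\begin{align*}
P\,[\psi(x),\psi(y)]&\ge(1+t[q,y])\bigl([x,\psi(y)]+t[q,\psi(y)]\bigr)\\
&\ge[x,y]+t[q,x]+t[q,y]+t^2\\
&\ge[x,y]-1+P-t^2R^2.
\end{align*}
Since $1\le P\le e^{2tR}$, we obtain
\begin{equation}\label{eq:pair}
[\psi(x),\psi(y)]-1\ge e^{-2tR}([x,y]-1)-t^2R^2.
\end{equation}

Now take $t=1/N$, and let $\Psi_N:K\to K$ be the $N$-th iterate of the corresponding $\psi$.
The additive errors in \eqref{eq:pair} sum to at most $R^2/N$, and $(1+1/N)^N\ge2$.
By Tychonoff's theorem, the sequence $\Psi_N$ has a cluster point $\Psi:K\to K$ in the topology of pointwise convergence.
By \eqref{eq:psi}, \eqref{eq:h} and \eqref{eq:pair}, it satisfies
\[|q\Psi(x)|\le|qx|,\qquad h(\Psi(x))\le\tfrac12h(x),\qquad[\Psi(x),\Psi(y)]-1\ge e^{-2R}([x,y]-1).\]
Since $\cosh r-1=2\sinh^2(r/2)$ and $\sinh$ is convex on $[0,\infty)$, the last inequality implies $|\Psi(x)\Psi(y)|\ge e^{-R}|xy|$.
So $\Psi$ has a Lipschitz inverse on its image.

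Every neighborhood $V\subset K$ of $p$ in $E$ has positive $\vol_s$, because $p\in F$.
Hence $\vol_s\Psi(V)>0$, and $\Psi(V)$ meets $F$.
We can therefore find $x_j\to p$ with $\Psi(x_j)\in F$.
Since $|q\Psi(x_j)|\le|qx_j|\to|qp|$, the choice of $q$ forces $\Psi(x_j)\to p$.
Passing to the limit in $h(\Psi(x_j))\le h(x_j)/2$, we get $h(p)\le h(p)/2$.
This contradicts $h(p)>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main'}]
Let $m:=\dim_{\mathrm H}E$ and let $E_0$ be the set of regular points.
By Corollaries \ref{cor:dim} and \ref{cor:reg}, $m$ is an integer and $E_0=E\cap M(m)\neq\emptyset$.
Theorem \ref{thm:chart} applies with $k=m$ at every $(m,\delta)$-strained point of $E$.
This proves (2) and its version for strained points.

In particular, some open subset of $E$ is homeomorphic to an $m$-dimensional ball.
The topological dimension of $E$ is therefore at least $m$, and it is at most $\dim_{\mathrm H}E=m$.
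By monotonicity, no subset of $E$ is homeomorphic to a ball of larger dimension.
This proves (1).

By Corollary \ref{cor:sing}, we have $\dim_{\mathrm H}(E\setminus E_0)\le m-1$.
Let $F$ be the extremal subset given by Proposition \ref{prop:supp} for $s=m$.
By Corollary \ref{cor:pos}, it contains $E\cap M(m,\theta_m)$, which is nonempty and open in $E$.
Since $E$ is primitive, $F=E$.
Thus every nonempty open subset of $E$ has positive $\vol_m$, and so meets $E_0$.
This proves (3).
Its version for strained points follows from $E_0\subset E\cap M(m,\delta)$.
\end{proof}

\end{document}
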